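\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\U}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Non $p$-norm approximated hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubotzky and Oppenheim obtained a finitely presented group which is not approximated in the Schatten $p$-norm for any $1<p<\infty$, by assembling groups that each handle a bounded range of $p$. We show that every bounded range $1\le p\le P$ is handled by a Gromov hyperbolic group, all of whose asymptotic representations in these norms are trivial. The proof rests on the vanishing of the second cohomology of lattices in $\Sp(m,1)$ for coefficients that factor through a random quotient. We also construct a single finitely presented group with no non-trivial bounded asymptotic representation on finite-dimensional normed spaces, for arbitrary norms and with no unitarity assumption.
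\end{abstract}
\maketitle

\section{Introduction}

Let $T\in M_n(\mathbb C)$ have singular values $s_1\ge\dots\ge s_n$. We will measure it by:
\begin{enumerate}
\item the Schatten $p$-norm $\|T\|_p=(\sum_i s_i^p)^{1/p}$, for $1\le p<\infty$;
\item the operator norm $\|T\|_\infty=s_1$;
\item the normalized Hilbert--Schmidt norm $\|T\|_{HS}=n^{-1/2}\|T\|_2$.
\end{enumerate}

\begin{definition}
Let $1\le p\le\infty$. A \emph{$p$-asymptotic representation} of a group $\Lambda$ is a sequence of maps $\phi_k:\Lambda\to U(n_k)$ with $\|\phi_k(gh)-\phi_k(g)\phi_k(h)\|_p\to0$ for all $g,h$. Its \emph{kernel} is the normal subgroup $\{g:\|\phi_k(g)-1\|_p\to0\}$, and it is \emph{trivial} if the kernel is $\Lambda$. The group is \emph{$p$-norm approximated} if it has a $p$-asymptotic representation with kernel $\{1\}$.
\end{definition}

De Chiffre, Glebsky, Lubotzky and Thom \cite{DGLT} found the first groups that are not $2$-norm approximated. Answering a question of Thom, Lubotzky and Oppenheim \cite{LO} found examples for each range $1<p_1\le p\le p_2<\infty$. Higman's embedding theorem then gave one finitely presented group for all $1<p<\infty$. Bachner, Dogon and Lubotzky \cite{BDL} settled $p=1$. In 2026 groups were found that are not approximated in the operator norm (non-MF groups) or in the Hilbert--Schmidt norm (non-hyperlinear groups); see \cite{ALT} and the references in \cite{SS}. For large $n$, the Brin--Thompson group $nV$ fails all these properties at once \cite{SS}.

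None of these examples is hyperbolic. Residually finite groups are $p$-norm approximated, and a hyperbolic group that is not residually finite was constructed only recently, by OpenAI \cite{OAI}. Sandhu and Thom \cite{ST} adapted that construction to obtain a non-sofic hyperbolic group. Their obstruction is a rank inequality over a finite field, which applies to permutation matrices but not to general unitary ones. Our main result is the following.

\begin{theorem}\label{main}
Let $P<\infty$. Every non-elementary hyperbolic group has an infinite hyperbolic quotient $\Lambda$ all of whose $p$-asymptotic representations are trivial, for every $1\le p\le P$. In particular, no non-trivial quotient of $\Lambda$ is $p$-norm approximated for any such $p$.
\end{theorem}

Iterating the theorem gives an infinite finitely generated direct limit of hyperbolic groups with the same property for all $1\le p<\infty$. Higman's theorem recovers the main theorem of \cite{LO}.

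The statement one would most like is that a \emph{single} hyperbolic group works for all $p$, including $p=\infty$. We do not prove this, and Remark \ref{limit} explains why our method cannot. If hyperbolicity is not required, one group handles all $p$, and one can drop both the Schatten norms and the unitary groups.

\begin{theorem}\label{normed}
There is an infinite finitely presented group $H$ with the following property. Let $E_k$ be any finite-dimensional complex normed spaces. Let $\phi_k:H\to GL(E_k)$ be maps with $\phi_k(1)=1$ such that, in the operator norms,
\[
\sup_k\|\phi_k(g)\|<\infty,\qquad \|\phi_k(gh)-\phi_k(g)\phi_k(h)\|\to0\qquad(g,h\in H).
\]
Then $\|\phi_k(g)-1\|\to0$ for all $g\in H$. Moreover, all $p$-asymptotic representations of $H$ are trivial, for every $1\le p\le\infty$.
\end{theorem}

Through the left regular representation, this covers approximation in arbitrary finite-dimensional unital Banach algebras.

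We turn to the method behind Theorem \ref{main}. The criterion used in \cite{DGLT,LO} is the vanishing of $H^2(\Gamma,V)$ for ultraproducts $V$ of Schatten spaces. Hyperbolic groups with such vanishing are scarce. For Hilbert coefficients there are the cocompact lattices of $F_4^{(-20)}$ (see \cite{BS,FS}), but these live in one fixed dimension. Lattices in $\Sp(m,1)$ exist in arbitrarily high dimension, but they have non-zero $H^2$ with some unitary coefficients.

Our point of departure is that vanishing is needed only for those $V$ that come from the group being approximated. That group will be a quotient of the lattice, and it can be given a much larger spectral gap than the lattice has.

\begin{theorem}\label{vanishing}
Let $2\le P<\infty$, let $m\ge13P$, and let $\Gamma$ be a torsion-free cocompact lattice in $\Sp(m,1)$. Then $\Gamma$ has a non-elementary hyperbolic quotient $\Delta$ with the following property. Let $(\phi_k)$ be an $\infty$-asymptotic representation of $\Delta$ and $\U$ a non-principal ultrafilter. Let $\Delta$ act by conjugation with $(\phi_k)$ on the Banach ultraproduct
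\[
V=\prod_{k\to\U}\big(M_{n_k}(\mathbb C),\|\cdot\|_P\big).
\]
Then $V=V^\Delta\oplus V_0$ as a $\Delta$-module, and $H^i(\Gamma,V_0)=0$ for $i=0,1,2$.
\end{theorem}

Translation by a distance $t$ expands $2$-forms by at most $e^{4t}$, whatever $m$ is. On the other hand, averaging over a ball of radius $t$ contracts $V_0$ by about $e^{-cmt/P}$. Comparing the expansion of forms with a decay rate is an idea of Pansu \cite{Pansu} in $L^p$-cohomology, and a related comparison appears in \cite{FL}. The contraction comes from a variant of \.Zuk's argument \cite{Zuk}, applied to Ollivier's random quotients \cite{Oll}.

Theorem \ref{vanishing} lets us correct an asymptotic representation of a quotient of $\Delta$ to genuine representations of a central extension of $\Gamma$. The additional relations of the quotient still hold only approximately. We control them by superrigidity, in the spirit of \cite{BL,Kap}, and by the classical lemma behind Jordan's theorem. The outcome is the next statement, in which $\cR(\Lambda)$ is the intersection of the finite index subgroups of $\Lambda$.

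\begin{theorem}\label{residual}
For every $P<\infty$ there are a non-elementary hyperbolic group $\Delta$ and an integer $j$ such that the following holds. If $\Lambda$ is a finitely presented quotient of $\Delta$ and $1\le p\le P$, then the kernel of every $p$-asymptotic representation of $\Lambda$ contains the $j$-th derived subgroup of $\cR(\Lambda)$.
\end{theorem}

Solvable normal subgroups of non-elementary hyperbolic groups are finite. So a non-elementary hyperbolic quotient of $\Delta$ with no non-trivial finite normal subgroup is $p$-norm approximated, for a given $p\le P$, if and only if it is residually finite. Theorem \ref{main} follows by choosing a quotient with no finite quotients, and this is the only place where \cite{OAI} is used.

Section \ref{prelim} collects the background. Theorem \ref{vanishing} is proved in \S\ref{secvan}, Theorems \ref{residual} and \ref{main} in \S\ref{secmain}, and Theorem \ref{normed} in \S\ref{secnormed}.

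\section{Preliminaries}\label{prelim}

\subsection{Asymptotic representations}
If $\Lambda=\langle\Sigma\mid R\rangle$ is finitely presented, a $p$-asymptotic representation is the same thing, up to errors tending to $0$ at each element, as a sequence of homomorphisms $\phi_k$ from the free group on $\Sigma$ to $U(n_k)$ with $\|\phi_k(r)-1\|_p\to0$ for all $r\in R$.

Since $\|\cdot\|_q\le\|\cdot\|_p$ for $q\ge p$, a $p$-asymptotic representation is also $q$-asymptotic. Write $K_q$ for its kernel as a $q$-asymptotic representation. (A different way of comparing exponents is used in \cite{BDL}.)

\begin{lemma}\label{exponents}
Let $(\phi_k)$ be a $p$-asymptotic representation of $\Lambda$.
\begin{enumerate}
\item For $q\ge p$ we have $[K_q,K_q]\subseteq K_{\max(p,q/2)}$.
\item If $\Lambda$ is finitely generated and perfect and $K_\infty=\Lambda$, then $K_p=\Lambda$.
\end{enumerate}
\end{lemma}

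\begin{proof}
For unitaries $u,v$ we have
\[
\|[u,v]-1\|_r=\|(u-1)(v-1)-(v-1)(u-1)\|_r.
\]
By H\"older's inequality this is at most $2\|u-1\|_{2r}\|v-1\|_{2r}$, which gives (1).

It is also at most $2\|u-1\|_r\|v-1\|_\infty$. Let $a_k$ and $b_k$ be the maxima of $\|\phi_k(s)-1\|_p$ and $\|\phi_k(s)-1\|_\infty$ over a finite generating set. Writing each generator as a product of commutators gives $a_k\le Ca_kb_k+o(1)$. Since $b_k\to0$, (2) follows.
\end{proof}

\subsection{Quotients of hyperbolic groups}

\begin{theorem}[{Ollivier \cite[Theorem 4]{Oll}}]\label{ollivier}
Let $\Gamma$ be a torsion-free non-elementary hyperbolic group with a finite symmetric generating set $S$. Let $\rho$ be the spectral radius of the simple random walk, and let $0<d<-\log_{|S|}\rho$. Choose $\lfloor|S|^{d\ell}\rfloor$ words independently and uniformly in $S^\ell$. With probability tending to $1$ as $\ell\to\infty$, the quotient of $\Gamma$ by these words is non-elementary hyperbolic.
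\end{theorem}

\begin{theorem}[{Olshanskii \cite[Theorems 1 and 2]{Ols}}]\label{olshanskii}
Let $H_1,\dots,H_l$ be non-elementary subgroups of a hyperbolic group $L$, none of which normalizes a non-trivial finite subgroup of $L$. Then $L$ has a non-elementary hyperbolic quotient onto which every $H_i$ surjects.
\end{theorem}

\begin{theorem}[\cite{OAI}; see also \cite{ST}]\label{nonrf}
There is a torsion-free hyperbolic group that is not residually finite.
\end{theorem}

\subsection{Lattices in $\Sp(m,1)$}\label{lattices}
Let $G=\Sp(m,1)$ with $m\ge2$. It is connected and simply connected, with maximal compact subgroup $\Sp(m)\times\Sp(1)$. Normalize its symmetric space to have curvature in $[-4,-1]$. Let $o$ be the base point and put $|g|=d(o,go)$.

The restricted roots take the values $\pm1,\pm2$ on a unit vector, with multiplicities $4m-4$ and $3$. Hence, for the standard inner product on the Lie algebra,
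\[
\|\Ad(g)\|\le e^{2|g|}.
\]
The Haar measure of $\{|g|\le t\}$ is comparable to $e^{ht}$ for $t\ge1$, where $h=4m+2$.

Let $\Gamma<G$ be a torsion-free cocompact lattice. Such lattices exist for all $m$, and they are non-elementary hyperbolic. Put
\[
S_t=\{\gamma\in\Gamma\setminus\{1\}:|\gamma|\le t\}.
\]
For large $t$ this is a symmetric generating set whose size is comparable to $e^{ht}$. We use three further facts.

\begin{enumerate}
\item[(L1)] $\Gamma$ has property (T). In particular its finite index subgroups have finite abelianization, and it has finitely many unitary representations in each finite dimension, up to equivalence \cite{BHV}.
\item[(L2)] $\Gamma$ has the rapid decay property \cite{dlH}: for some constants $C,a$, a function $f$ on $S_t$ has norm at most $C(1+t)^a\|f\|_{\ell^2}$ in the regular representation. So for large $t$ the spectral radius with respect to $S_t$ is at most $|S_t|^{-9/20}$.
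\item[(L3)] $\Gamma$ is arithmetic and superrigid (Corlette \cite{Cor}, Gromov--Schoen \cite{GS}, together with Margulis' arguments \cite{Mar}). That is, $\Gamma$ is commensurable with the integer points of a simply connected semisimple $\mathbb Q$-group $\mathbf H$, and each finite-dimensional complex representation of $\Gamma$ agrees on a finite index subgroup with a rational representation of $\mathbf H$. Thus the closure of the image of any finite-dimensional unitary representation has dimension at most $\dim\mathbf H$.
\end{enumerate}

\section{Proof of Theorem \ref{vanishing}}\label{secvan}

For an isometric representation $\pi$ of $\Gamma$ on a Banach space $V$, define
\[
\beta_t(V)=\sup_{f:S_t\to[-1,1]}\Big\|\frac1{|S_t|}\sum_{s\in S_t}f(s)\pi(s)\Big\|.
\]

\subsection{A criterion for vanishing}

\begin{proposition}\label{criterion}
There are $c,t_0>0$, depending only on $\Gamma$, such that if $\beta_t(V)\le ce^{-4t}$ for some $t\ge t_0$, then $H^i(\Gamma,V)=0$ for $i=0,1,2$.
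\end{proposition}

\begin{proof}
Let $\Omega^i$ be the space of smooth $V$-valued $i$-forms $\omega$ on $G$ whose pullback under left translation by each $\gamma\in\Gamma$ is $\pi(\gamma)\omega$. The Poincar\'e lemma and partitions of unity are available for Banach-valued forms. So $\Omega^*$ computes the cohomology of $\Gamma\backslash G$ with local coefficients $V$. As $G$ is simply connected, $H^i(\Gamma,V)$ injects into this cohomology for $i\le2$. It therefore suffices to show that closed forms in $\Omega^i$ are exact for $i\le2$.

In a left-invariant orthonormal frame, $\omega$ has components $\omega_I:G\to V$ with $\omega_I(\gamma x)=\pi(\gamma)\omega_I(x)$. Put $\|\omega\|=\max_I\sup_x\|\omega_I(x)\|$. Right translations act on $\Omega^i$ by
\[
(R_g^*\omega)_I(x)=\sum_J a_{IJ}(g)\,\omega_J(xg).
\]
Here the $a_{IJ}(g)$ are the entries of $\bigwedge^i\Ad(g^{-1})$, so $|a_{IJ}(g)|\le e^{4|g|}$.

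Choose a Borel fundamental domain $D\subseteq\{|g|\le r\}$ with $G=\bigsqcup_\gamma\gamma D$. For large $t$, choose a smooth probability density $\chi$ on $G$, supported in $\{|g|\le t-2r\}$, with $\chi\le C_1e^{-ht}$. The constants $C_1,C_2,C_3$ will depend only on $\Gamma$. Define
\[
T=\int_G\chi(g)R_g^*\,dg.
\]
This operator commutes with $d$. For $x\in D$,
\[
(T\omega)_I(x)=\sum_J\int_D\Big(\sum_{\gamma\in\Gamma}(\chi a_{IJ})(x^{-1}\gamma y)\,\pi(\gamma)\Big)\omega_J(y)\,dy .
\]
Only $\gamma\in S_t\cup\{1\}$ contribute, and each coefficient has absolute value at most $C_1e^{(4-h)t}$. Therefore
\[
\|T\|\le C_2e^{(4-h)t}\big(|S_t|\beta_t(V)+1\big)\le C_3\big(e^{4t}\beta_t(V)+e^{(4-h)t}\big).
\]
Since $h>4$, this is at most $1/2$ for suitable $c$ and $t_0$.

The kernel $(\chi a_{IJ})(x^{-1}z)$ is smooth, so $T$ is bounded from the norm $\|\cdot\|$ to every $C^l$-norm. Hence, for closed $\omega$, the series $\omega'=\sum_{j\ge0}T^j\omega$ converges in $C^\infty$ to a closed form, and $\omega=\omega'-T\omega'$.

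If $i=0$, then $\omega'$ is constant and $\omega=0$. If $i>0$, Cartan's formula gives, for a left-invariant field $Y$ and a closed form $\zeta$,
\[
R^*_{\exp Y}\zeta-\zeta=d\int_0^1\iota_YR^*_{\exp sY}\zeta\,ds .
\]
By the Cartan decomposition we can write $g=\exp Y\exp Y'$, where $Y,Y'$ are bounded Borel functions of $g\in\operatorname{supp}\chi$. Applying the formula twice gives $R_g^*\omega'-\omega'=d\eta_g$, where $\eta_g\in\Omega^{i-1}$ is Borel in $g$ and bounded in each $C^l$-norm. Thus $\omega=-d\int\chi(g)\eta_g\,dg$ is exact.
\end{proof}

\subsection{A quotient with a large spectral gap}

\begin{proposition}\label{gap}
For every sufficiently large $t$, the group $\Gamma$ has a non-elementary hyperbolic quotient $\Delta$ such that $\beta_t(\mathcal H)\le|S_t|^{-1/25}$ for every unitary representation $(\pi,\mathcal H)$ of $\Delta$ without non-zero invariant vectors.
\end{proposition}

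\begin{proof}
Write $S=S_t$, and let $\mu$ be the uniform probability measure on $S$. Let $l$ be a large odd integer. Let $W=S^l$ be the set of words of length $l$, and put $M=|W|$ and $N=\lfloor M^{6/5}\rfloor$. Choose $N$ independent uniform triples $(a_j,b_j,c_j)\in W^3$, and let $\Delta$ be the quotient of $\Gamma$ by the words $a_jb_jc_j$. These are random words of length $3l$ at density $2/5<9/20$. By (L2) and Theorem \ref{ollivier}, $\Delta$ is non-elementary hyperbolic with probability tending to $1$.

Put $\delta=3\sqrt{M/N}$, and write $\overline F$ for the mean of a function $F$ on $W$. With probability tending to $1$,
\begin{equation}\label{disc}
\Big|\frac1N\sum_jF_1(a_j)F_2(b_j)F_3(c_j)-\overline{F_1}\,\overline{F_2}\,\overline{F_3}\Big|\le\delta
\end{equation}
for all $F_1,F_2,F_3:W\to[-1,1]$. Indeed, by multilinearity it suffices to test the $8^M$ triples of $\pm1$-valued functions. By Hoeffding's inequality each fails with probability at most $2e^{-9M/2}$. Fix a choice of relators for which $\Delta$ is non-elementary hyperbolic and \eqref{disc} holds.

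Regard $\mathcal H$ as a real Hilbert space. Take $F_3=1$ in \eqref{disc} and apply Grothendieck's inequality, whose constant is less than $2$. This gives
\begin{equation}\label{groth}
\Big|\frac1N\sum_j\langle\xi(a_j),\eta(b_j)\rangle-\langle\overline\xi,\overline\eta\rangle\Big|\le2\delta
\end{equation}
for all maps $\xi,\eta$ from $W$ to the unit ball of $\mathcal H$.

For $F:W\to[-1,1]$ let $\pi[F]=M^{-1}\sum_aF(a)\pi(a)$. Let $A=\pi[1]=\pi(\mu)^l$, which is self-adjoint. Given $F,F':W\to[-1,1]$ and unit vectors $v,v'$, put
\[
\xi(a)=F(a)\pi(a)^{-1}v',\qquad \eta(b)=F'(b)\pi(b)v,\qquad F_3(c)=\langle\pi(c)^{-1}v,v'\rangle .
\]
The relations of $\Delta$ give $\langle\xi(a_j),\eta(b_j)\rangle=F(a_j)F'(b_j)F_3(c_j)$. Also $\langle\overline\xi,\overline\eta\rangle=\langle\pi[F]\pi[F']v,v'\rangle$ and $\overline{F_3}=\langle Av,v'\rangle$. So \eqref{disc} and \eqref{groth} imply
\begin{equation}\label{product}
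\big\|\pi[F]\pi[F']-\overline F\,\overline{F'}\,A\big\|\le3\delta .
\end{equation}
In particular $\|A^2-A\|\le3\delta$.

By (L1), the spectrum of $\pi(\mu)$ lies in $[-1,1-\kappa]$, where $\kappa>0$ depends only on $\Gamma$ and $S$. Since $l$ is large and odd, the spectrum of $A$ lies in $[-1,1/2]$. Hence $\|A\|\le6\delta$, and \eqref{product} gives $\|\pi[F]\pi[F']\|\le9\delta$.

Finally let $B=|S|^{-1}\sum_sf(s)\pi(s)$ with $|f|\le1$. The operator $B^*$ has the same form. Splitting the $2l$ factors of $(BB^*)^l$ into two halves writes it as $\pi[F]\pi[F']$. Thus
\[
\|B\|^{2l}\le9\delta\le36\,|S|^{-l/10},
\]
and $\|B\|\le|S|^{-1/25}$ once $l$ is large.
\end{proof}

\subsection{Schatten coefficients}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Put $\theta=2/P$. Since $h>52P$, we have $h\theta/25>4$. So we may fix $t\ge t_0$ for which Proposition \ref{gap} applies and
\[
2\beta^\theta\le ce^{-4t},\qquad\text{where }\beta=|S_t|^{-1/25}.
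\]
Let $\Delta$ be the resulting quotient, and let $\mu$ be the uniform probability measure on $S_t$.

For $q\in\{2,P\}$, conjugation with $(\phi_k)$ defines an isometric representation $\pi_q$ of $\Delta$ on $\prod_{k\to\U}(M_{n_k}(\mathbb C),\|\cdot\|_q)$. The representation $\pi_2$ is unitary. For $f\in\mathbb R[\Delta]$, the operator $\sum_gf(g)\Ad\phi_k(g)$ has norm at most $\|f\|_{\ell^1}$ on $(M_{n_k}(\mathbb C),\|\cdot\|_\infty)$. Complex interpolation of Schatten norms \cite{PX}, followed by the limit along $\U$, gives
\begin{equation}\label{interp}
\|\pi_P(f)\|\le\|\pi_2(f)\|^\theta\,\|f\|_{\ell^1}^{1-\theta}.
\end{equation}

Apply this to $\mu^{j+1}-\mu^j$, to $s\mu^j-\mu^j$ and to $\mu^js-\mu^j$, where $s\in S_t$. Each of these kills invariant vectors, so each has norm at most $2\beta^j$ under $\pi_2$, by Proposition \ref{gap}. Hence $\pi_P(\mu^j)$ converges in norm to an equivariant projection $E$ onto $V^\Delta$. Let $V_0=\ker E$.

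Let $u=|S_t|^{-1}\sum_sf(s)s$ with $|f|\le1$. On $V_0$, the operator $\pi_P(u)$ is the limit of $\pi_P(u(1-\mu^j))$. The element $u(1-\mu^j)$ has $\ell^1$-norm at most $2$, and norm at most $2\beta$ under $\pi_2$. By \eqref{interp}, $\beta_t(V_0)\le2\beta^\theta\le ce^{-4t}$. Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{remark}\label{limit}
The same interpolation shows that $H^1(\Gamma,\ell^P(\Lambda))=0$, and hence $H^1(\Lambda,\ell^P(\Lambda))=0$, for every infinite quotient $\Lambda$ of $\Delta$. A non-elementary hyperbolic group has $H^1(\Lambda,\ell^P(\Lambda))\ne0$ for all large $P$ \cite{BP}. So no infinite hyperbolic group is a quotient of these groups $\Delta$ for arbitrarily large $P$.
\end{remark}

\section{Proof of Theorems \ref{residual} and \ref{main}}\label{secmain}

Increasing $P$, we assume that $P=2^e$ with $e\ge1$. Let $\Gamma$ and $\Delta$ be as in Theorem \ref{vanishing}.

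\subsection{A central extension}
To deal with the summand $V^\Delta$, choose classes $c_1,\dots,c_b\in H^2(\Gamma,\mathbb Z)$ forming a basis of $H^2(\Gamma,\mathbb Q)$. They define a finitely presented central extension
\[
1\to\mathbb Z^b\to\widetilde\Gamma\to\Gamma\to1 .
\]

\begin{lemma}\label{central}
For $V$ as in Theorem \ref{vanishing}, $H^2(\widetilde\Gamma,V)=0$.
\end{lemma}

\begin{proof}
We use the Hochschild--Serre spectral sequence. For the module $V_0$, the term $E_2^{i,j}$ is a finite sum of copies of $H^i(\Gamma,V_0)$, so it vanishes for $i\le2$.

For the trivial module $\mathbb Q$, we have $E_2^{1,1}=0$ by (L1). Let $z_1,\dots,z_b$ be the standard basis of $E_2^{0,1}$. Up to sign, $d_2z_i=c_i$, so $E_3^{2,0}=0$. Also $d_2(z_iz_j)=c_iz_j-c_jz_i$, so $d_2$ is injective on $E_2^{0,2}$. Thus $H^2(\widetilde\Gamma,\mathbb Q)=0$. By universal coefficients, $H^2(\widetilde\Gamma,V^\Delta)=0$.
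\end{proof}

\subsection{Correcting the relations of the lattice}
Let $\Lambda$ be a finitely presented quotient of $\Delta$. Choose finite presentations
\[
\widetilde\Gamma=\langle\Sigma\mid R\rangle,\qquad\Lambda=\langle\Sigma\mid R\cup R'\rangle .
\]
The next proposition is a relative form of the defect diminishing argument of \cite{DGLT}.

\begin{proposition}\label{correct}
Let $(\phi_k)$ be a $P$-asymptotic representation of $\Lambda$. For all large $k$ there are homomorphisms $\psi_k:\widetilde\Gamma\to U(n_k)$ such that $\|\psi_k(s)-\phi_k(s)\|_P\to0$ for every $s\in\Sigma$.
\end{proposition}

\begin{proof}
For $\psi,\psi'\in U(n_k)^\Sigma$, viewed as homomorphisms from the free group, put
\[
\df(\psi)=\sum_{r\in R}\|\psi(r)-1\|_P,\qquad\dist(\psi,\psi')=\sum_{s\in\Sigma}\|\psi(s)-\psi'(s)\|_P .
\]
Let $\eta_k=\df(\phi_k)^{1/2}+1/k$, and let $\psi_k$ minimize $\df(\psi)+\eta_k\dist(\psi,\phi_k)$. Comparing with $\psi=\phi_k$ shows that $\dist(\psi_k,\phi_k)\le\eta_k\to0$ and that $\varepsilon_k=\df(\psi_k)\to0$. We claim that $\varepsilon_k=0$ for large $k$. If not, pass to a subsequence on which $\varepsilon_k>0$, and fix a non-principal ultrafilter $\U$.

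In $\mathcal G=\prod_kU(n_k)$, let $\mathcal N_1$ and $\mathcal N_0$ be the normal subgroups of those $(u_k)$ for which $\lim_\U\|u_k-1\|_P/\varepsilon_k$ is finite and zero, respectively. Let $V$ be as in Theorem \ref{vanishing}. The map
\[
\mathcal N_1\to V,\qquad (u_k)\mapsto\big((u_k-1)/\varepsilon_k\big)
\]
is a homomorphism with kernel $\mathcal N_0$, because $\|\cdot\|_P$ is submultiplicative. Its image is the skew-Hermitian part $V_{sk}$ of $V$. Indeed, $(u-1)+(u-1)^*=-(u-1)^*(u-1)$, and the sequences $\exp(\varepsilon_kX_k)$ give surjectivity.

The sequence $(\psi_k)$ defines a homomorphism $\widetilde\Gamma\to\mathcal G/\mathcal N_1$. The obstruction to lifting it to $\mathcal G/\mathcal N_0$ lies in $H^2(\widetilde\Gamma,V_{sk})$. The action here is conjugation with $(\psi_k)$. This is the same as conjugation with $(\phi_k)$, so it factors through $\Delta$. Since $V=V_{sk}\oplus iV_{sk}$, the obstruction vanishes by Lemma \ref{central}.

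A lift gives $\psi_k'$ with $\dist(\psi_k',\psi_k)=O(\varepsilon_k)$ and $\df(\psi_k')=o(\varepsilon_k)$ along $\U$. By minimality,
\[
\varepsilon_k\le\df(\psi'_k)+\eta_k\dist(\psi'_k,\psi_k)=o(\varepsilon_k),
\]
a contradiction.
\end{proof}

\subsection{The remaining relations}
We recall the lemma of Bieberbach and Frobenius, with its short proof.

\begin{lemma}\label{jordan}
In a finite group of unitary matrices, any two elements $A,B$ with $\|A-1\|_\infty<1/2$ and $\|B-1\|_\infty<1/2$ commute.
\end{lemma}

\begin{proof}
Put $B_0=B$ and $B_{j+1}=AB_jA^{-1}B_j^{-1}$. Then $\|B_{j+1}-1\|_\infty\le2\|A-1\|_\infty\|B_j-1\|_\infty$, so $B_j=1$ for large $j$.

Suppose that $B_{j+1}$ commutes with $A$. Then so does $A'=B_jAB_j^{-1}$. Let $v$ be a common eigenvector, with $Av=\lambda v$ and $A'v=\lambda'v$. The vector $B_j^{-1}v$ is a $\lambda'$-eigenvector of $A$, and it is not orthogonal to $v$. So $\lambda=\lambda'$. Thus $A'=A$, that is, $B_j$ commutes with $A$. The lemma follows by descending induction.
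\end{proof}

\begin{proposition}\label{exact}
There is $\varepsilon>0$ with the following property. Let $\sigma$ be a finite-dimensional unitary representation of $\Gamma$ with $\|\sigma(r)-1\|_\infty<\varepsilon$ for all $r\in R'$. Then $\sigma$ maps the preimage of $\cR(\Lambda)$ in $\Gamma$ to an abelian group.
\end{proposition}

\begin{proof}
Let $N=\ker(\Gamma\to\Lambda)$, which is normally generated by $R'$. Let $K$ be the closure of $\sigma(\Gamma)$, with Lie algebra $\mathfrak k$. The finite index subgroup $\sigma^{-1}(K^0)$ has dense image in $K^0$ and finite abelianization. So $K^0$ is semisimple, and its centralizer in $K$ is finite.

The representation $\Ad\circ\sigma$ on $\mathfrak k$ is orthogonal for the Hilbert--Schmidt inner product. By (L3) its dimension is at most $\dim\mathbf H$. By (L1), the numbers $\|\Ad\sigma(r)|_{\mathfrak k}-1\|$, for $r\in R'$, therefore lie in a finite set that does not depend on $\sigma$. They are less than $2\varepsilon$, so they vanish if $\varepsilon$ is small enough. Then $\sigma(N)$ centralizes $K^0$, and so it is finite.

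The group $\sigma(N)$ is generated by conjugates of the $\sigma(r)$. If also $\varepsilon\le1/2$, it is abelian by Lemma \ref{jordan}. Finally, $\sigma(\Gamma)/\sigma(N)$ is a finitely generated subgroup of the compact Lie group $K/\sigma(N)$, so it is residually finite by Malcev's theorem. As it is a quotient of $\Lambda$, the preimage of $\cR(\Lambda)$ maps into $\sigma(N)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{residual}]
Let $(\phi_k)$ be a $p$-asymptotic representation of $\Lambda$ with $p\le P$. It is $P$-asymptotic, so Proposition \ref{correct} provides representations $\psi_k$ of $\widetilde\Gamma$. They satisfy $\|\psi_k(r)-1\|_\infty\to0$ for $r\in R'$.

Let $\widetilde\cR$ be the preimage of $\cR(\Lambda)$ in $\widetilde\Gamma$, and let $\pi$ be an irreducible constituent of $\psi_k$. The central subgroup $\mathbb Z^b$ acts by scalars, so $\sigma=\pi\otimes\overline\pi$ is a representation of $\Gamma$. Moreover $\|\sigma(r)-1\|_\infty\le2\|\psi_k(r)-1\|_\infty$. For large $k$, Proposition \ref{exact} shows that $\sigma$ kills $[\widetilde\cR,\widetilde\cR]$. That is, $\pi$ is scalar on $[\widetilde\cR,\widetilde\cR]$.

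Hence $\psi_k$ kills the second derived subgroup of $\widetilde\cR$ for all large $k$. So $K_P$ contains the second derived subgroup of $\cR(\Lambda)$. Applying Lemma \ref{exponents}(1) $e$ times shows that $K_p$ contains the $(e+2)$-nd derived subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue as in \cite{KW}. Let $L$ be a non-elementary hyperbolic group. Let $\overline L$ and $\overline\Delta$ be the quotients of $L$ and $\Delta$ by their maximal finite normal subgroups. Let $Q$ be the group of Theorem \ref{nonrf}. It is non-elementary and torsion-free, so its non-trivial normal subgroup $\cR(Q)$ is non-elementary.

Consider the hyperbolic group $\overline L*\overline\Delta*Q$. Each non-trivial finite subgroup fixes a unique vertex of the Bass--Serre tree. So if it is normalized by an infinite subgroup of a factor, it lies in that factor. Hence none of $\overline L$, $\overline\Delta$, $\cR(Q)$ normalizes a non-trivial finite subgroup. Theorem \ref{olshanskii} gives a non-elementary hyperbolic group $\Lambda$ onto which all three surject.

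Since $\cR(Q)$ dies in every finite quotient, $\Lambda$ has no non-trivial finite quotient. Thus $\cR(\Lambda)=\Lambda$ and $\Lambda$ is perfect. By Theorem \ref{residual}, all its $p$-asymptotic representations with $p\le P$ are trivial. This property passes to quotients by pullback.
\end{proof}

\section{Proof of Theorem \ref{normed}}\label{secnormed}

We will turn a non-trivial bounded asymptotic representation into a non-trivial Hilbert--Schmidt one. A passage from non-unitary to hyperlinear approximations also occurs, for the rank metric, in \cite{NLS}.

\subsection{The group}
Call a complete CAT(0) space \emph{admissible} if it has the following property. For every finitely supported probability measure $\nu$, with barycenter $y_0$, there is a $1$-Lipschitz map $f$ from $\operatorname{supp}\nu$ to a Hilbert space with $\|f(y)\|=d(y,y_0)$ and $\int f\,d\nu=0$. This says that the Izeki--Nayatani invariant vanishes.

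Hadamard manifolds are admissible, with $f=\exp_{y_0}^{-1}$. Barycenters are compatible with ultralimits and with closed convex subsets, so both operations preserve admissibility.

We use three known results.
\begin{enumerate}
\item There is a non-elementary hyperbolic group $Z$ all of whose isometric actions on admissible spaces have a fixed point (Izeki--Kondo--Nayatani \cite{IKN}).
\item For large $n$, the finitely presented simple group $nV$ is not hyperlinear (\cite{SS}, building on \cite{ALT}). So it has no non-trivial homomorphism to the unitary group of a tracial ultraproduct of matrix algebras. Being simple and containing an involution, it is generated by finitely many involutions.
\item Two finitely generated non-elementary properly relatively hyperbolic groups have an infinite common quotient \cite[Theorem 1.4]{AMO}.
\end{enumerate}

Apply (3) to $Z$ and $nV*nV$. In the common quotient, the generators of each of these two groups are words in the generators of the other. Impose only these finitely many relations on $Z*nV*nV$. The result is an infinite finitely presented group $H=\langle\Sigma\mid R\rangle$ which is a quotient of both groups. It is perfect, and we may assume that $s^2=1$ for all $s\in\Sigma$. It inherits the fixed point property in (1) and the absence of non-trivial homomorphisms in (2).

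\subsection{The proof}
The following is a form of John's ellipsoid theorem.

\begin{lemma}\label{john}
Every finite-dimensional complex normed space $W$ has a Hermitian inner product for which $\|T\|_{HS}\le\|T\|_{W\to W}$ for all operators $T$.
\end{lemma}

\begin{proof}
Among the positive Hermitian forms $q$ with $q(x)\le\|x\|^2$, choose one of maximal determinant. Let $\|T\|\le1$ and $0\le s\le1$. The form $(1-s)q(x)+s\,q(Tx)$ is a competitor, so $\det(1-s+sT^*T)\le1$. Differentiating at $s=0$ gives $\tr T^*T\le\dim W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normed}]
For $s\in\Sigma$ and $x=\phi_k(s)$ we have $\|x^2-1\|\to0$. For large $k$ put $u_k(s)=x(x^2)^{-1/2}$, using the binomial series. Then $u_k(s)^2=1$ and $\|u_k(s)-\phi_k(s)\|\to0$. Extend $u_k$ to the free group $F$ on $\Sigma$. It suffices to show that $u_k$ is trivial for large $k$, so suppose that it is non-trivial along a subsequence.

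The subspace $W_k=\sum_{s\in\Sigma}\operatorname{im}(1-u_k(s))$ is non-zero and invariant. Restrict $u_k$ to it. After passing to a further subsequence, there is $s_0\in\Sigma$ such that
\begin{equation}\label{proportion}
u_k(s_0)=-1\ \text{ on a subspace of }W_k\text{ of dimension at least }\dim W_k/|\Sigma|.
\end{equation}
Give $W_k$ the inner product of Lemma \ref{john}. Then $\|u_k(g)\|_{HS}$ is bounded for each $g\in F$. Also $\|u_k(g)-1\|_{HS}\to0$ for each $g$ in $N=\ker(F\to H)$.

Let $Y_k$ be the Hadamard manifold of positive definite operators on $W_k$. The group $GL(W_k)$ acts on it by $g\cdot a=gag^*$, and we scale the metric so that $d(1,a)=\|\log a\|_{HS}$. The inequality $2|\log x|\le|x-x^{-1}|$ and the polar decomposition give
\[
d(1,g\cdot1)\le\|g-(g^*)^{-1}\|_{HS}\le\|g-1\|_{HS}+\|g^{-1}-1\|_{HS}.
\]
Fix a non-principal ultrafilter $\U$. It follows that $F$ acts on the ultralimit $Y$ of the pointed spaces $(Y_k,1)$, and that $N$ fixes the base point. So $H$ acts on the non-empty admissible space $Y^N$, and it fixes a point $(b_k^2)$, where $b_k$ is positive definite. This means that $\|\log b_k\|_{HS}$ is bounded and that $v_k(s)=b_k^{-1}u_k(s)b_k$ satisfies
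\[
\lim_\U\big\|\log|v_k(s)|\big\|_{HS}=0\qquad(s\in\Sigma).
\]

For a sequence $x=(x_k)$ of operators on the spaces $W_k$, let $m_x(c)$ be the limit along $\U$ of the proportion of singular values of $x_k$ exceeding $c$. Call $x$ \emph{tight} if $m_x(c)\to0$ as $c\to\infty$, and \emph{null} if $m_x(c)=0$ for all $c>0$. Both $m_{x+y}(c+c')$ and $m_{xy}(cc')$ are at most $m_x(c)+m_y(c')$. So the tight sequences form a ring, and the null sequences form an ideal in it.

By Chebyshev's inequality, $u(s)$ and $b^{\pm1}$ are tight, and $u(r)-1$ is null for $r\in R$. Let $w_k(s)$ be the unitary polar factor of $v_k(s)$. Then $w(s)-v(s)$ is null, so $w(s)=b^{-1}u(s)b$ in the quotient ring.

Hence $w(r)-1$ is null for $r\in R$. It is also bounded in the operator norm, so $\lim_\U\|w_k(r)-1\|_{HS}=0$. Thus $w$ defines a homomorphism from $H$ to the unitary group of a tracial ultraproduct, which must be trivial. So $w(s_0)-1$ is null, and therefore $u(s_0)-1$ is null. This contradicts \eqref{proportion}.

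For the last assertion of the theorem, take the $E_k$ to be Hilbert spaces and apply Lemma \ref{exponents}(2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALT} V. Alekseev, J. Liu, A. Thom, \emph{Spectral gap, internality of relative commutants, and non-hyperlinear groups}, arXiv:2609.37761.
\bibitem{AMO} G. Arzhantseva, A. Minasyan, D. Osin, \emph{The SQ-universality and residual properties of relatively hyperbolic groups}, J. Algebra 315 (2007).
\bibitem{BDL} B. Bachner, A. Dogon, A. Lubotzky, \emph{On $L^1$-approximation of groups}, arXiv:2508.17392.
\bibitem{BS} U. Bader, R. Sauer, \emph{Higher Kazhdan property and unitary cohomology of arithmetic groups}, preprint, 2023.
\bibitem{BL} H. Bass, A. Lubotzky, \emph{Nonarithmetic superrigid groups: counterexamples to Platonov's conjecture}, Ann. of Math. 151 (2000).
\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.
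\bibitem{BP} M. Bourdon, H. Pajot, \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. 558 (2003).
\bibitem{Cor} K. Corlette, \emph{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. 135 (1992).
\bibitem{DGLT} M. De Chiffre, L. Glebsky, A. Lubotzky, A. Thom, \emph{Stability, cohomology vanishing, and non-approximable groups}, Forum Math. Sigma 8 (2020).
\bibitem{FS} F. Fournier-Facio, R. Sauer, \emph{Kazhdan groups of dimension $16$ with prescribed second $\ell^2$-Betti number}, arXiv:2601.00074.
\bibitem{FL} M. Fr\k{a}czyk, B. Lowe, \emph{Minimal submanifolds and waists of locally symmetric spaces}, preprint, 2024.
\bibitem{GS} M. Gromov, R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).
\bibitem{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris 307 (1988).
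\bibitem{IKN} H. Izeki, T. Kondo, S. Nayatani, \emph{$N$-step energy of maps and the fixed-point property of random groups}, Groups Geom. Dyn. 6 (2012).
\bibitem{KW} I. Kapovich, D. Wise, \emph{The equivalence of some residual properties of word-hyperbolic groups}, J. Algebra 223 (2000).
\bibitem{Kap} M. Kapovich, \emph{Representations of polygons of finite groups}, Geom. Topol. 9 (2005).
\bibitem{LO} A. Lubotzky, I. Oppenheim, \emph{Non $p$-norm approximated groups}, arXiv:1807.06790.
\bibitem{Mar} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{NLS} \emph{Non-linear-sofic groups exist}, arXiv:2612.48686.
\bibitem{Oll} Y. Ollivier, \emph{Sharp phase transition theorems for hyperbolicity of random groups}, Geom. Funct. Anal. 14 (2004).
\bibitem{Ols} A. Yu. Olshanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993).
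\bibitem{OAI} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint, 2026, github.com/openai/math.
\bibitem{Pansu} P. Pansu, \emph{Cohomologie $L^p$ et pincement}, Comment. Math. Helv. 83 (2008).
\bibitem{PX} G. Pisier, Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003.
\bibitem{ST} H. Sandhu, A. Thom, \emph{An example of a non-sofic hyperbolic group}, arXiv:2610.24836.
\bibitem{SS} R. Sauer, E. Schesler, with an appendix by F. Fournier-Facio, \emph{Higher Brin--Thompson groups are Kazhdan}, arXiv:2610.09524.
\bibitem{Zuk} A. \.Zuk, \emph{Property (T) and Kazhdan constants for discrete groups}, Geom. Funct. Anal. 13 (2003).
\end{thebibliography}
\end{document}
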